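# Finite-Size Scaling of All Moments at an Absorbing-State Phase Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove finite-size scaling, up to constant factors, for the quasi-stationary density of the critical one-dimensional contact process and A model. On a ring of $L$ sites the moments satisfy $m_n(L)^{1/n}\asymp m_1(L/n)$, uniformly in both $n$ and $L$. The moment ratios remain bounded, and bounded away from their trivial values. We also find the order of both tails of the distribution. No scaling hypothesis is used. In every dimension, we give a family of non-attractive models whose moment ratios are asymptotically equal to those of the contact process.

## I. Introduction

Ratios of order-parameter moments are a standard means of locating a critical point and assigning it to a universality class. Dickman and Leal da Silva [1] brought them to absorbing-state transitions. For three one-dimensional models of the directed percolation class, their simulations gave $K_2/m_1^2=0.1735(5)$, $m_4/m_2^2=1.556(3)$ and $K_4/K_2^2=-0.50(1)$. Here $m_n$ and $K_n$ are the moments and cumulants of the quasi-stationary (QS) density $\rho$. They explained these values by postulating that the law of $\rho/m_1$ is a size-independent scaling function $\mathcal P$.

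Later work improved the simulation method [2], measured $\mathcal P$ [3], and treated three dimensions [4]. Analytic results concern the complete graph [5] and, at one loop, a steady state maintained by a source [6]. Rigorous results at the one-dimensional critical point include polynomial bounds on the extinction time [7] and, for oriented bond percolation, the box-crossing property [8] and hyperscaling [9]. To our knowledge, none of this work shows that the QS ratios stay finite on the lattice, or that $K_2/m_1^2$ does not tend to zero.

We prove both facts, as consequences of a scaling law for moments of every order. Our crossing estimates adapt those of Duminil-Copin, Tassion and Teixeira [8], and our way of joining paths follows [8,9]. The upper tail is a counterpart of bounds on the largest cluster in ordinary planar percolation [10,11]; see [12] for a numerical study of such tails. The lower tail is governed by the lifetime and is specific to absorbing states.

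Section II defines the models, and Sec. III treats one dimension. Section IV derives an exact universality statement from a thinning relation of Sudbury and Lloyd [13]. Section V is a summary.

## II. Models

In the generalized contact process [14], particles die at unit rate. A vacant site becomes occupied at rate $\zeta\lambda$ if exactly one neighbor is occupied, and at rate $\lambda$ if both are. We take $\frac12\le\zeta\le1$. The endpoints are the contact process (CP, $\zeta=\frac12$) and the A model ($\zeta=1$). The critical point $\lambda_c\in(0,\infty)$ marks the onset of a nonzero stationary density on $\mathbb Z$.

On a ring of $L\ge3$ sites, let $N$ be the number of particles and $\rho=N/L$. By the Perron–Frobenius theorem there is a unique QS distribution $\mu=\mu_L$, the long-time law of the surviving trials. We write $\langle\cdot\rangle$ for its averages and $m_n(L)=\langle\rho^n\rangle$. The survival probability from any nonempty state decays at a rate $1/\tau_L$, and for $f$ vanishing on the vacuum,
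$$E_\mu f(\eta_t)=e^{-t/\tau_L}\langle f\rangle. \tag{1}$$

We use the graphical construction [15]. Each site $x$ carries independent Poisson marks:

- deaths, at rate 1;
- arrows into $x$ from a given neighbor, at rate $(1-\zeta)\lambda$;
- simultaneous arrows into $x$ from both neighbors, at rate $(2\zeta-1)\lambda$.

A *path* moves upward in time, may follow arrows, and avoids deaths. A site is occupied at time $t$ exactly when a path reaches it from the initial configuration. The *extent* of a path is the difference between its largest and smallest positions.

Events defined by paths in disjoint regions are independent. Increasing events are positively correlated (Harris' inequality). Hence, if a union of $k$ increasing events has probability $q$, one of them has probability at least $1-(1-q)^{1/k}$ (the square-root trick). Two paths cannot exchange their order without meeting, which gives the following rule.

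**Gluing rule.** *Suppose that paths $\gamma,\gamma'$ stay in an interval $I$ during $[s,s']$, and that $I\times[s,s']$ is crossed both from left to right and from right to left. Then a path in $I$ joins $\gamma(s)$ to $\gamma'(s')$.*

Indeed, either $\gamma$ and $\gamma'$ meet, or one of the two crossings meets first $\gamma$ and then $\gamma'$.

An interval of width $w$ is a set $I=[x,x+w]$, and $I^+=[x-w,x+2w]$. Positive constants $c,C$ depend only on the model and may change from line to line. We write $f\asymp g$ for $cg\le f\le Cg$.

## III. Results for One-Dimensional Models

### A. Statement of results

**Theorem 1.** *Let $\frac12\le\zeta\le1$ and $\lambda=\lambda_c$. For all $L\ge3$ and $1\le n\le L/3$,*
$$m_n(L)^{1/n}\asymp m_1(\lfloor L/n\rfloor). \tag{2}$$
*There are $a>0$ and $\ell_0$ such that, for $\ell_0\le\ell\le L$,*
$$c\,(L/\ell)^a\le m_1(\ell)/m_1(L)\le C\,(L/\ell)^{1-a}, \tag{3}$$
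$$e^{-CL/\ell}\le\mu_L\big(\rho\ge m_1(\ell)\big)\le Ce^{-cL/\ell}, \tag{4}$$
$$\mu_L\big(N\le \ell\, m_1(\ell)\big)\asymp\tau_\ell/\tau_L. \tag{5}$$

**Corollary 2.** *For all $L\ge3$,*
$$c\le K_2/m_1^2\le C,\qquad 1+c\le m_4/m_2^2\le C,\qquad |K_4|/K_2^2\le C.$$
*Every sequence of sizes tending to infinity has a subsequence along which $\rho/m_1$ converges in law, with all its moments. Any limit $\mathcal P$ has no atom at zero, and its support is unbounded and accumulates at zero.*

### B. Crossing probabilities

Let $V(w,t)$ be the probability that a box of width $w$ and height $t$ is crossed vertically. Let $H(w,t)$ be the probability that it is crossed from left to right.

**Proposition 3.** *At $\lambda_c$ there is a nondecreasing time scale $T(w)$, $w=1,2,\dots$, with the following properties for each fixed $k$.*

*(i) $V(w,kT(w))\ge c_k$ and $H(3w,T(w))\ge c$.*

*(ii) With probability at least $c_k$, no path inside a given $kw\times kT(w)$ box has extent $\ge w$ or duration $\ge T(w)$.*

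*(iii) $c(w'/w)^{a_1}\le T(w')/T(w)\le C(w'/w)^{a_2}$ for $w\le w'$, where $a_1,a_2>0$.*

Reference [8] gives the proof for bond percolation only, so we include the adaptation.

*Proof.* The statements are invariant under time reversal, and we reverse time. The arrows of a mark then leave the site that carries it, and $\lambda_c$ is the threshold for the existence of an infinite path.

*Step 1.* For integers $v>y\ge1$,
$$H(2v-y,2s)\ge H(v,s)^2\Big(1-\sqrt{1-V(2y,2s)}\Big). \tag{6}$$

Suppose that $[0,v]\times[s,2s]$ is crossed from left to right. Let $\Gamma$ be the uppermost crossing, starting at $(0,s')$. It is determined by the marks on or above it. Given $\Gamma$, the marks earlier than $s'$ or strictly to the right of $\Gamma$ are therefore still Poisson, by the Markov property for stopping sets [16].

Consider a vertical crossing of $[-y,y]\times[0,2s]$ in an independent sample. If its position at time $s'$ is nonnegative, it reaches $\Gamma$ using only such marks. Otherwise it reaches the mirror image of $\Gamma$ in the mirror-image way. By symmetry and the square-root trick, the conditional probability that a path in this box joins the bottom to $\Gamma$ is at least the last factor in (6). We obtain a path $\gamma$ that stays in $[-y,y]$ during $[0,s]$ and reaches $v$ by time $2s$.

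By Harris' inequality, add a left-right crossing $\sigma$ of $[y-v,y]\times[0,s]$. If $\sigma$ meets $\gamma$, follow $\sigma$ and then $\gamma$. If not, $\gamma$ lies to the left of $\sigma$ and visits a site to the left of $y-v$. In both cases $[y-v,v]\times[0,2s]$ is crossed, proving (6).

*Step 2.* For an integer $u\ge1$ and $t>0$, put $p=\min\{V(8u,t),H(6u,2t)\}$. Call a probability *controlled* if it is at least $g(p)$, where $g$ is increasing, independent of $u$ and $t$, positive for $p>0$, and tends to 1 as $p\to1$. We claim that $V(8u,kt)$, for each fixed $k$, and $H(36u,32t)$ are controlled.

Put $\delta=t/12$. Let $E_j$ be the event that a path in the strip $[0,6u]$ joins $\{0\}\times[0,\delta]$ to $\{6u\}\times[j\delta,(j+1)\delta]$. By the square-root trick and time translation, $P(E_j)$ is controlled for some $0\le j\le23$.

If $j\le2$, then $H(6u,t/4)$ is controlled, and so is $H(8u,t/2)$ by (6) with $y=4u$. Take vertical crossings of height $t$ that overlap in windows of length $t/2$. The gluing rule joins them and controls $V(8u,kt)$.

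If $j\ge3$, take the translates of $E_j$ by multiples of $(j-1)\delta$, reflecting every second one. Each path starts on the side where its predecessor ends, does so before that end, and outlasts it. Consecutive paths therefore meet. These meetings occur in the right order because $2(j-1)\ge j+1$. Again $V(8u,kt)$ is controlled.

Four applications of (6) with $y=4u$ now increase the width from $6u$ to $8u$, $12u$, $20u$ and $36u$. This proves the claim.

*Step 3.* By continuity, choose $t=t(u)$ with $V(8u,t)=H(6u,2t)=p$. We show that $c\le p\le1-c$. We use the fact that a finite-range dependent site process with density close enough to 1 (or 0) dominates (or is dominated by) an independent one with density as close to 1 (or 0) as desired [17].

Consider vertical crossings of the boxes $[ju,(j+8)u]\times[it,(i+1)t]$, and horizontal crossings, in either direction, of the boxes $[ju,(j+6)u]\times[it,(i+2)t]$. Each has probability $p$. We claim:
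$$\text{every path of duration}\ge2t\text{ or extent}\ge14u\text{ contains such a crossing.} \tag{7}$$
A piece of duration at most $t$ and extent at least $7u$ contains a horizontal one. If there is no such piece, the path must have duration at least $2t$. It then spans some $[it,(i+1)t]$ with extent below $7u$, and gives a vertical one.

By (7), every $u\times t$ cell visited by an infinite path lies within a bounded number of cells of such a crossing. If $p$ is small, these cells do not percolate. By continuity the same holds for slightly larger $\lambda$, contradicting the definition of $\lambda_c$.

For the upper bound put $w=8u$ and $s=32t$. Call $(j,i)$ open if

- $[jw,(j+1)w]\times[is,(i+2)s]$ is crossed vertically, and
- $[(j-1)w,(j+2)w]\times[(i+1)s,(i+2)s]$ is crossed in both directions.

By the gluing rule, an infinite sequence of open sites with steps $(j,i)\to(j\pm1,i+1)$ yields an infinite path. If $p$ is close to 1, Step 2 shows that such a sequence exists. It also exists for slightly smaller $\lambda$, again a contradiction.

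*Step 4.* Let $u\le u'\le2u$. Independent trials in successive time windows give $H(6u',32jt(u))\ge1-(1-c)^j$. For a large fixed $j$ this exceeds the upper bound on $p$, so $t(u')\le Ct(u)$. Likewise, independent trials in disjoint columns make $V(8u',2t(u))$ exceed that bound once $u'/u$ is large. In that case $t(u')\ge2t(u)$. Iterating gives (iii) for $t(\cdot)$.

Set $T(w)=2\max_{u\le w}t(u)$, which also satisfies (iii). The first part of (i) follows from Step 2 with $u=\lfloor w/8\rfloor$, and the second from $H(6w,2t(w))\ge c$. For (ii), take $u=\lfloor w/14\rfloor$ and forbid the boundedly many crossings in (7) that meet the box, using Harris' inequality. The finitely many $w<14$ only affect the constants. ∎

### C. Lifetime and mean density

For a finite set $A$, an *arm at scale $w$* is a path from $A\times\{0\}$ that lasts for time $T(w)$ or reaches distance $w$ from the convex hull of $A$. Let $\alpha(A,w)$ be its probability, with $\alpha(\emptyset,w)=0$. Let $\pi(w)$ be the probability of a *backward* arm from one site, and put $M(w)=w\pi(w)$.

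**Lemma 4.** *Let $A$ lie in an interval $I$ of width $w$. The following hold in both time directions.*

*(a) With probability at least $c_k\alpha(A,w)$, a path from $A$ stays in $I^+$ until time $kT(w)$.*

*(b) For some $a>0$ and all $w'\ge w$, $\alpha(A,w')\le C(w/w')^a\alpha(A,w)$.*

*Proof.* (a) Require an arm, and vertical crossings up to time $kT(w)$ of $[\min A-w,\min A]$ and $[\max A,\max A+w]$. Also require crossings in both directions of $[\min A-w,\max A+w]\times[0,T(w)]$. An arm that reaches distance $w$ meets one of the vertical crossings. Any other arm is joined to them by the gluing rule. Harris' inequality and (i) finish the proof.

(b) Fix an integer $Q\ge2$ with $T(Qw)\ge2T(w)$ for all $w$. Let $D_j$ be the box defining an arm at scale $Q^jw$. An arm at scale $w'$ traverses each shell $D_{j+1}\setminus D_j$ with $Q^{j+1}w\le w'$. It does so by a piece of extent at least $Q^jw$ or duration at least $T(Q^jw)$. By (ii), each shell prevents this with probability at least $c$. The shells with odd $j$ are independent of each other and of $D_0$. ∎

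In particular $\pi$ is nonincreasing and
$$\pi(2w)\ge c\pi(w),\qquad \pi(w')\le C(w/w')^a\pi(w)\quad(w\le w'). \tag{8}$$

From now on $L\ge200$, since smaller sizes only affect the constants. We first show that
$$\tau_L\asymp T(L). \tag{9}$$
Take $w=\lfloor L/10\rfloor$. Gluing successive vertical crossings gives $V(w,kT(w))\ge c^k$ for all $k$, so $\tau_L\ge cT(w)$. Conversely, cover the ring by boundedly many intervals of width $3w$, spaced at most $w$ apart. By (ii) and Harris' inequality, with probability at least $c$ no path on the ring lasts through $[0,T(w)]$. Equation (1) then gives $\tau_L\le CT(w)$.

Fix an integer $1\le\ell\le L/100$, and abbreviate $T=T(\ell)$ and $M=M(\ell)$. By (9), the exponential in (1) is of order one for $t\le4T$. Cover the ring by the $\lceil L/\ell\rceil$ intervals $I_j=[j\ell,(j+1)\ell]$. They can be divided into a bounded number $q$ of *classes*, within each of which the $I_j^+$ are disjoint. Define
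$$\kappa(\eta)=\sum_j\alpha(\eta\cap I_j,\ell).$$
This is the expected number of intervals from which the configuration $\eta$ propagates to scale $\ell$.

**Lemma 5.** *For every configuration $\eta$ and $\ell\le w\le L/10$,*
$$P_\eta(N_{T(w)}>0)\le C\kappa\,(\ell/w)^a, \tag{10}$$
$$E_\eta N_{2T}\asymp\kappa M. \tag{11}$$

*Proof.* Survival requires an arm at scale $w$ from some $\eta\cap I_j$, so Lemma 4(b) gives (10).

For the lower bound in (11), let $x\in I_j$. Require a forward path from $\eta\cap I_j$ and a backward path from $(x,2T)$, both staying in $I_j^+$ during $[0,2T]$. Require also that $I_j^+\times[0,2T]$ be crossed in both directions. Then $x$ is occupied at time $2T$. By Lemma 4(a) and Harris' inequality, this has probability at least $c\,\alpha(\eta\cap I_j,\ell)\pi(\ell)$. Sum over $x$ and $j$.

For the upper bound, a path from $\eta\cap I_j$ to $(x,2T)$ contains a forward arm in $[0,T]$ and a backward arm in $[T,2T]$. If $x$ is at distance $D$ from $I_j$, the path also traverses one of the two arcs between the boxes of these arms. It therefore crosses at least $cD/\ell-C$ disjoint strips of width $\ell$. By (ii) and independence, the probability is at most $C\alpha(\eta\cap I_j,\ell)\pi(\ell)e^{-cD/\ell}$. Summing proves the bound. ∎

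Average (10) over $\mu$ with $w=\lfloor L/10\rfloor$. By (1) and (9),
$$\langle\kappa\rangle\ge c(L/\ell)^a. \tag{12}$$
Hence (11) gives $\langle N\rangle\ge c(L/\ell)^aM(\ell)$. On the other hand, a site occupied at time $T(w)$ has a backward arm at scale $w$, so $m_1(L)\le C\pi(L)$. Taking first $\ell=\lfloor L/100\rfloor$ and then general $\ell$, we obtain
$$m_1(L)\asymp\pi(L),\qquad M(L)\ge c(L/\ell)^aM(\ell). \tag{13}$$
By (8), the second bound extends to all $1\le\ell\le L$. Equations (8) and (13) prove (3).

### D. Higher moments and the upper tail

Let $Y_\ell$ be the number of sites in an interval of width $\ell$ that have a backward arm at scale $\ell$. Then $EY_\ell\le2M(\ell)$.

**Lemma 6.** *There is a constant $A$ such that $E\exp[Y_\ell/(AM(\ell))]\le2$ for all $\ell$.*

*Proof.* We use induction on $\ell$, with a large integer $k$ to be fixed. For $\ell\le k$ the claim holds if $A$ is large.

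For $\ell>k$, cover the interval by $k$ consecutive intervals of width $\ell'=\lceil\ell/k\rceil$. Then $Y_\ell$ is at most a sum of $k$ copies of $Y_{\ell'}$, and copies whose indices agree modulo 4 are independent. Put
$$U=\frac{Y_{\ell'}}{AM(\ell')},\qquad R=\frac{M(\ell)}{4M(\ell')}.$$
By (13), $R\ge ck^a$, which exceeds 1 for large $k$. Hölder's inequality gives
$$E\exp[Y_\ell/(AM(\ell))]\le\big(Ee^{U/R}\big)^{k/4}.$$
Separating the cases $U\le R$ and $U>R$, we have $e^{U/R}\le1+2U/R+e^{1-R}e^U$. Since $EU\le2/A$ and $Ee^U\le2$, the logarithm of the right side is at most $k/(AR)+ke^{1-R}/2$. This is below $\ln2$ if we choose first $k$ and then $A$ large. ∎

*Upper bounds.* On the ring, $N_T$ is at most a sum of $\lceil L/\ell\rceil$ copies of $Y_\ell$, independent within each class. Lemma 6, Hölder's inequality and (1) give
$$\big\langle e^{N/(qAM)}\big\rangle\le e^{CL/\ell}. \tag{14}$$
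Markov's inequality and the bound $y^n\le n^ne^y$ then yield
$$\mu\big(\rho\ge C\pi(\ell)\big)\le e^{-L/\ell},\qquad \langle N^n\rangle^{1/n}\le CnM\,e^{CL/(n\ell)}. \tag{15}$$

*Lower bounds.* For an interval $I$ of width $\ell$, let $Z_I$ count the sites of $I$ with a backward path that stays in $I^+$ for time $2T$. Lemma 4(a) gives $EZ_I\ge cM$. Lemma 6 gives $EZ_I^2\le EY_\ell^2\le CM^2$. By the Paley–Zygmund inequality there is $c_1>0$ with
$$P(Z_I>c_1M)\ge c. \tag{16}$$

We now fill a fixed fraction of the ring through a binary tree of paths. Choose $h\ge0$ with $L/200<2^h\ell\le L/100$. Bisect an interval $J_0$ of width $2^h\ell$ repeatedly, so that the intervals of level $i$ have width $w_i=2^{h-i}\ell$. Set $t_0=0$ and $t_{i+1}=t_i+2T(w_i)$. Starting from $\eta$, require the following increasing events:

1. A path $\gamma_{J_0}$ from $\eta\cap J_0$ stays in $J_0^+$ during $[0,t_1]$.
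2. Each $J$ of level $i\ge1$ has a vertical crossing $\gamma_J$ of $J\times[t_{i-1},t_{i+1}]$.
3. For each $J$ of level $i\ge0$, the box $J^+\times[t_i,t_{i+1}]$ is crossed in both directions.
4. Each $J$ of level $h$ has $Z_J>c_1M$, counted at time $t_{h+1}$.

Averaged over $\mu$, the first event has probability at least $c$. This follows from (12) at scale $w_0$, translation invariance and Lemma 4(a). The other events do not involve $\eta$. There are at most $CL/\ell$ of them, each of probability at least $c$.

By the gluing rule and induction, $\gamma_J(t_i)$ is occupied for every $J$ of level $i$. One more application shows that all sites counted in item 4 are occupied. Thus $N_{t_{h+1}}\ge2^{h-1}c_1M\ge cL\pi(\ell)$. Harris' inequality and (1) give
$$\mu\big(\rho\ge c\pi(\ell)\big)\ge e^{-CL/\ell}. \tag{17}$$

To prove (2), take $\ell=\max\{1,\lfloor L/(100n)\rfloor\}$, so that $L/\ell\asymp n$. Equations (15) and (17) give $m_n^{1/n}\asymp\pi(\ell)$, and $\pi(\ell)\asymp m_1(\lfloor L/n\rfloor)$.

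To prove (4), fix a large integer $Q$. By (8) and (13), $m_1(\ell)$ exceeds the threshold in (15) at scale $Q\ell$. It lies below the threshold in (17) at scale $\lfloor\ell/Q\rfloor$. Apply those two bounds, with $\ell_0\ge Q$. When $Q\ell>L/100$, the upper bound in (4) is trivial.

### E. The lower tail

Return to $1\le\ell\le L/100$. We first show that small values of $\kappa$ are rare, because they lead quickly to extinction. For $y\ge1$,
$$\mu(\kappa\le y)\le Cy^{a_2/a}\,T/\tau_L. \tag{18}$$
Choose $w\asymp\ell y^{1/a}$ so that the right side of (10) is at most $\frac12$ whenever $\kappa\le y$. If $w\le L/10$, then
$$\tfrac12\,\mu(\kappa\le y)\le1-e^{-T(w)/\tau_L}\le T(w)/\tau_L,$$
and (iii) gives (18). If $w>L/10$, then (18) is trivial by (iii) and (9). Summing over integer $y$, we obtain, for each fixed $c>0$,
$$\big\langle(1+\kappa)e^{-c\kappa}\big\rangle\le CT/\tau_L. \tag{19}$$

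*Upper bound.* Let $F_j$ be the event that

- a path from $\eta\cap I_j$ stays in $I_j^+$ during $[0,2T]$,
- $I_j^+\times[0,2T]$ is crossed in both directions, and
- $Z_{I_j}>c_1M$ at time $2T$.

It implies $N_{2T}>c_1M$. By Lemma 4(a), (16) and Harris' inequality, $P(F_j)\ge c\,\alpha(\eta\cap I_j,\ell)$. These events are independent within a class, and some class carries a fraction $1/q$ of $\kappa$. Hence $P_\eta(N_{2T}\le c_1M)\le e^{-c\kappa}$. Equations (1) and (19) give
$$\mu(N\le c_1M)\le CT/\tau_L. \tag{20}$$

*Lower bound.* By (1),
$$P_\mu(N_{2T}>0,\ N_{4T}=0)=e^{-2T/\tau_L}-e^{-4T/\tau_L}\ge cT/\tau_L.$$
Lemma 4(a) and independence within a class give $P_\eta(N_{4T}=0)\le e^{-c\kappa}$. For fixed $\eta$, the event $\{N_{2T}>BM\}$ is increasing and $\{N_{4T}=0\}$ is decreasing. Harris' inequality, Markov's inequality with (11), and (19) therefore give
$$P_\mu(N_{2T}>BM,\ N_{4T}=0)\le\frac CB\big\langle\kappa e^{-c\kappa}\big\rangle\le\frac{C'}B\,\frac T{\tau_L}.$$
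Fix $B$ large, subtract, and use (1):
$$\mu(N\le BM)\ge cT/\tau_L. \tag{21}$$

By (13), for a large fixed $Q$ and $\ell\ge Q$,
$$BM(\lfloor\ell/Q\rfloor)\le\ell\,m_1(\ell)\le c_1M(Q\ell).$$
Apply (21) at scale $\lfloor\ell/Q\rfloor$ and (20) at scale $Q\ell$. Together with (iii) and (9), this gives (5). The upper bound is again trivial when $Q\ell>L/100$. Theorem 1 is proved. ∎

### F. Moment ratios and the scaling function

*Proof of Corollary 2.* By (2) and (3), each $m_n/m_1^n$ is bounded uniformly in $L$. This gives tightness and convergence of moments along subsequences.

Take $\ell=\lfloor L/Q\rfloor$, with $Q$ so large that $\ell m_1(\ell)\le Lm_1(L)/2$. For large $L$, (5), (9) and (iii) give $\mu(\rho\le m_1/2)\ge c$. Hence $K_2\ge cm_1^2$. On the same event $\rho^2\le m_2/4$, so $m_4-m_2^2\ge cm_2^2$. These variances are positive for each of the finitely many remaining sizes. The stated bounds on the ratios follow.

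The properties of $\mathcal P$ follow from (3)–(5), (9) and (iii), by letting $L\to\infty$ and then $\ell/L\to0$. ∎

Suppose in addition that the usual power laws hold, $m_1(L)\asymp L^{-\beta/\nu_\perp}$ and $\tau_L\asymp L^z$. Theorem 1 then shows that any limit $\mathcal P$, with moments $I_n$, satisfies
$$I_n^{1/n}\asymp n^{\beta/\nu_\perp},$$
$$\mathcal P([0,u])\asymp u^{z/(1-\beta/\nu_\perp)}\quad(u\to0),\qquad -\ln\mathcal P([u,\infty))\asymp u^{\nu_\perp/\beta}\quad(u\to\infty).$$
With the series estimates of the exponents [18], the two tail exponents are about $2.11$ and $3.97$. As an illustration of (2), Table I of [1] gives $m_2(320)^{1/2}/m_1(160)\approx0.91$ and $m_4(320)^{1/4}/m_1(80)\approx0.85$.

## IV. Contact Process in Two Dimensions

The gluing rule has no analogue in two dimensions. One can nevertheless prove that certain different models share their moment ratios. The argument works on the torus of side $L$ in any dimension $d$.

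Fix $r$ with $\max\{\frac12,1-1/\lambda\}<r\le1$. Put $b=\lambda/2d$, $\delta=1/2d$ and $g=(1-r)b$. Let each nearest-neighbor pair make the following transitions, together with their mirror images.

| Transition | Rate |
|---|---|
| $10\to11$ | $rb$ |
| $10\to01$ | $g$ |
| $10\to00$ | $\delta-g$ |
| $11\to10$ | $\delta+g(2r-1)/r$ |
| $11\to00$ | $2g(1-r)/r$ |

For $r=1$ this is the CP. For $r<1$ there is hopping and pair annihilation. The model is then not attractive, since a particle disappears faster when it has a neighbor.

**Theorem 7.** *The QS lifetime does not depend on $r$. At the critical point of the CP, $m_n^{(r)}/m_n^{(1)}\to r^n$ as $L\to\infty$, for every $n$. Hence each ratio $m_n^{(r)}/(m_1^{(r)})^n$ is asymptotically equal to that of the CP.*

*Proof.* The first step is an instance of the thinning relations of [13]. On a pair with occupation variables $x,y$, the generator acts by
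$$G_rx=by-\delta x-(b/r)xy,\qquad G_r(xy)=rb(x+y)-2(b+\delta)xy.$$
Retaining each particle independently with probability $r$ defines an operator $\Theta$, which multiplies a product of $k$ distinct occupation variables by $r^k$. The displayed formulas give $G_1\Theta=\Theta G_r$. So a thinned CP evolves in law as the model with parameter $r$.

The thinned QS distribution of the CP, conditioned to be nonempty, is therefore the unique QS distribution of that model, with the same lifetime. For the falling factorials $(N)_n$,
$$\langle(N)_n\rangle_r=\frac{r^n\langle(N)_n\rangle_1}{1-\langle(1-r)^N\rangle_1}.$$

It suffices to show that $N\to\infty$ in probability for the CP. The denominator then tends to 1. Factorial and ordinary moments also agree asymptotically, because $\langle N^j\rangle\le\langle N^n\rangle/\langle N\rangle^{n-j}$ for $j<n$.

A state with at most $k$ particles dies within unit time with probability at least $c_k$. Thus $\mu(N\le k)\le C_k/\tau_L$, and it remains to show that $\tau_L\to\infty$.

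On $\mathbb Z^d$ at $\lambda_c$, the mean number of descendants of one particle at time $t$ is at least 1. Otherwise, continuity and submultiplicativity would give extinction for some $\lambda>\lambda_c$. By comparison with a branching random walk, for large $t$ the mean number beyond distance $Ct$ is at most $\frac12$. Some site is therefore reached at time $t$ with probability at least $ct^{-d}$. By symmetry, a path returns to the origin at time $2t$ with probability at least $c^2t^{-2d}$. At least half of this probability comes from paths in some finite box. Repeating such returns gives $\limsup_L1/\tau_L\le C(\ln t)/t$. Let $t\to\infty$. ∎

In one dimension, the ratio bounds of Corollary 2 thus hold for these non-attractive models as well, for large $L$.

## V. Summary

For the critical one-dimensional CP, the A model, and all models between them, we have proved that $m_n(L)^{1/n}\asymp m_1(L/n)$ uniformly in $n$ and $L$. The three ratios measured in [1] remain finite, and the order parameter does not self-average. Equations (4) and (5) give both tails of its distribution in terms of the densities and lifetimes of smaller rings. In every dimension, a continuous family of non-attractive models has asymptotically the same moment ratios as the CP.

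Our constants are not explicit, so the numerical values of the ratios still rest on simulation. We have not proved that the ratios converge along the full sequence of sizes, or that the CP and the A model have the same limit. The pair contact process and the two-dimensional analogue of Theorem 1 also lie beyond the present method.
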